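\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[]{Weakly mixing planar vector field with a first integral
and no asymptotic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakhtin and Li showed that the integral curves of a smooth, stationary,
weakly mixing planar vector field with nonnegative components may all fail
to have an asymptotic direction. We give a short proof of this theorem.
The integral curves in our example are the level lines of $F(x)-G(y)$, where
$F$ and $G$ are independent smoothed stable subordinators. Their slopes
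oscillate between $0$ and $\infty$ by scaling and Kolmogorov's zero-one law.
A variant of the example is strongly mixing.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

The large-scale geometry of optimal paths in a random medium plays a central
role in stochastic homogenization of Hamilton--Jacobi equations
(\cite{Sou99}, \cite{RT00}) and in first passage percolation (\cite{ADH17}).
For some models with Poissonian disorder, semi-infinite optimal paths are
known to have asymptotic directions (\cite{HN01}, \cite{BCK14}). One can ask
whether the same is true of a particle that optimizes nothing and is just
carried by a stationary random vector field.

Bakhtin and Li~\cite{BL18} showed that this can fail for a weakly mixing
field. They start from the lattice example of Chaika and
Krishnan~\cite{CK16}, which is built by cutting and stacking, replace its
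arrows by smooth tiles, and deform the tiling with two Poisson processes.
In~\cite{BL19} they gave a second example, which is strongly mixing with a
polynomial rate. It consists of Poissonian corridors with heavy-tailed lengths
and with random strengths that resolve the overlaps. The revised version
of~\cite{BL19} contains the simplest earlier proof that we know. Following
Ziliotto~\cite{Zil17}, it estimates the probability that a long corridor
passes near the origin and is not cut by a stronger one. Related constructions
appear in \cite{HM95} and~\cite{BHT18}.

The goal of this note is to prove the theorem of~\cite{BL18} with an example
that can be solved explicitly. We take the equation with separated variables
\[
\frac{dy}{dx}=\frac{F'(x)}{G'(y)},
\]
where $F$ and $G$ are independent copies of a smooth increasing process with
stationary increments. Its solutions are the curves $F(x)-G(y)=c$. If the
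increments were ergodic with finite mean, all these curves would have
asymptotic slope~$1$. We use a smoothed stable subordinator instead, and then
each of $F$ and $G$ dominates the other on infinitely many scales. No lattice
model, tiling, or competition between corridors is needed. The only
probability that has to be bounded from below does not depend on the scale,
and the first integral handles all starting points at once.

Several ingredients have been used before. The examples in \cite{CK16}
and~\cite{BL18} also come from a product of two one-dimensional systems.
Smoothing by convolution is used in \cite{BL18} and~\cite{BL19}. Combining
Fatou's lemma over scales with a zero-one law is the scheme of \cite{Zil17}
and~\cite{BL19}. Level lines of a sum of two independent processes, one for
each coordinate, describe corner percolation~\cite{Pete08}, where a nonzero
drift produces an asymptotic slope~\cite{MMS22}.

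\medskip

We turn to the statements. If $v=(v^1,v^2)$ is a bounded smooth vector field
on~$\R^2$ and $z\in\R^2$, then $\gamma_z=(\gamma_z^1,\gamma_z^2)$ denotes the
unique solution of
\[
\dot\gamma_z(t)=v(\gamma_z(t)),\quad t\ge0,\qquad \gamma_z(0)=z.
\]
The definitions of mixing are recalled in Section~\ref{sec:appendix}. The
following is Theorem~1.1 of~\cite{BL18}, with the additional property that
the components of the field are strictly positive and add up to~$1$.

\begin{theorem}\label{th:main}
There exists a stationary, weakly mixing, $C^\infty$ random vector field $v$
on $\R^2$ such that
\begin{equation}\label{eq:positive}
v^1>0,\qquad v^2>0,\qquad v^1+v^2=1
\end{equation}
everywhere and, almost surely, for every $z\in\R^2$,
\begin{equation}\label{eq:no-direction}
\lim_{t\to\infty}|\gamma_z(t)|=\infty,\qquad
\liminf_{t\to\infty}\frac{\gamma_z^2(t)}{\gamma_z^1(t)}=0,\qquad
\limsup_{t\to\infty}\frac{\gamma_z^2(t)}{\gamma_z^1(t)}=\infty.
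\end{equation}
\end{theorem}

By continuity, every direction in the positive quadrant is then a partial
limiting direction of every integral curve. As in~\cite{BL18}, a linear change
of variables gives a space-time version.

\begin{theorem}\label{th:speed}
Let $0\le u_0<u_1<\infty$. There exists a stationary, weakly mixing,
$C^\infty$ random field $u:\R\times\R\to[u_0,u_1]$ such that, almost surely,
every solution of $\dot x(t)=u(t,x(t))$ satisfies
\[
\liminf_{t\to\infty}\frac{x(t)}t=u_0,\qquad
\limsup_{t\to\infty}\frac{x(t)}t=u_1.
\]
\end{theorem}

To derive it, let $L(z^1,z^2)=(z^1+z^2,\,u_0z^1+u_1z^2)$ and
$u=(u_0v^1+u_1v^2)\circ L^{-1}$. Stationarity and weak mixing pass from $v$
to $u$ because $L$ is linear and invertible. By~\eqref{eq:positive}, we have
$Lv=(1,u\circ L)$, so the solution with $x(t_0)=x_0$ is given by
$(t,x(t))=L\gamma_z(t-t_0)$, where $z=L^{-1}(t_0,x_0)$. Hence
$x(t)/t=(u_0+u_1\rho)/(1+\rho)$, where $\rho=\gamma_z^2/\gamma_z^1$ is
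evaluated at time $t-t_0$, and \eqref{eq:no-direction} applies.

In Section~\ref{sec:stream}, we give a deterministic condition on a function
that forces its level lines to oscillate. In Section~\ref{sec:weak}, we check
this condition for $F(x)-G(y)$, which completes the proof of
Theorem~\ref{th:main}. Section~\ref{sec:strong} is not used in that proof. It
shows that the same method also gives the strong mixing of~\cite{BL19},
although without a rate.

\section{Constructing a smooth vector field from a stream function}
\label{sec:stream}

Let $H\in C^\infty(\R^2)$ have partial derivatives $H_x>0$ and $H_y<0$. The
vector field
\begin{equation}\label{eq:v}
v=\frac{(-H_y,\ H_x)}{H_x-H_y}
\end{equation}
is smooth and satisfies~\eqref{eq:positive}. Since $v\cdot\nabla H=0$, the
function $H$ is constant along every integral curve.

\begin{lemma}\label{lem:level}
Suppose that for every $k\in\N$,
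\begin{equation}\label{eq:oscillation}
\limsup_{n\to\infty}H(n,kn)=+\infty,\qquad
\liminf_{n\to\infty}H(kn,n)=-\infty,
\end{equation}
where $n$ runs over $\N$. Then \eqref{eq:no-direction} holds for all
$z\in\R^2$.
\end{lemma}

\begin{proof}
Fix $z$ and $k$. By~\eqref{eq:positive}, the curve $\gamma_z$ meets the line
$x+y=(k+1)n$ at time $t_n=(k+1)n-z^1-z^2$, for all large $n$. Along this line,
$H$ is an increasing function of $x$, and $H(\gamma_z(t_n))=H(z)$. Therefore,
\begin{align*}
H(n,kn)>H(z)\quad&\Longrightarrow\quad
\gamma_z^1(t_n)<n\ \text{ and }\ \gamma_z^2(t_n)>kn,\\
H(kn,n)<H(z)\quad&\Longrightarrow\quad
\gamma_z^1(t_n)>kn\ \text{ and }\ \gamma_z^2(t_n)<n.
\end{align*}
By~\eqref{eq:oscillation}, each case occurs for infinitely many $n$. Both
coordinates of $\gamma_z$ are increasing, so both tend to $+\infty$. Thus the
ratio $\gamma_z^2/\gamma_z^1$ is eventually positive, and at arbitrarily large
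times it takes values above $k$ and values below $1/k$. Since $k$ is
arbitrary, \eqref{eq:no-direction} follows.
\end{proof}

\section{Weakly mixing vector field}\label{sec:weak}

Let $S$ and $T$ be independent two-sided stable subordinators of index $1/2$
(see Section~\ref{sec:appendix}). We use only the following classical
properties. The process $S:\R\to\R$ is strictly increasing, $S(0)=0$, its
increments are stationary and independent, and
\begin{equation}\label{eq:scaling}
S(x)\overset{d}{=}x^2\zeta,\qquad x>0,
\end{equation}
where the random variable $\zeta$ is positive, finite, and unbounded.

Fix a probability density $\eta\in C^\infty(\R)$ vanishing outside $[0,1]$,
and set
\[
F(x)=\int_\R\eta(r-x)S(r)\,dr,\qquad G(y)=\int_\R\eta(r-y)T(r)\,dr.
\]
The function $F$ is smooth, $S(x)\le F(x)\le S(x+1)$, and integration by parts
gives
\begin{equation}\label{eq:derivative}
F'(x)=\int_\R\eta(r-x)\,dS(r)>0.
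\end{equation}
The same holds for $G$ and $T$. For $H(x,y)=F(x)-G(y)$, the field~\eqref{eq:v}
is
\begin{equation}\label{eq:example}
v(x,y)=\frac{\big(G'(y),\ F'(x)\big)}{F'(x)+G'(y)}.
\end{equation}
We claim that it has all the properties listed in Theorem~\ref{th:main}.

\begin{lemma}\label{lem:mixing}
The field~\eqref{eq:example} is stationary and weakly mixing.
\end{lemma}

\begin{proof}
By~\eqref{eq:derivative}, $v(x,y)$ is a fixed function of the increments of
$S(x+\cdot)$ and $T(y+\cdot)$ on $[0,1]$. This gives stationarity. It also
shows that the restrictions of $v$ to $[-N,N]^2$ and to $z+[-N,N]^2$ are
independent when both $|z^1|$ and $|z^2|$ exceed $2N+1$. The remaining shifts
$z$ fill at most a fraction $2(2N+1)/R$ of the square $[-R,R]^2$. So
\eqref{eq:weak} holds for events determined by the field on $[-N,N]^2$, for
any $N$, and hence for all events by approximation.
\end{proof}

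\begin{lemma}\label{lem:oscillation}
Almost surely, $H(x,y)=F(x)-G(y)$ satisfies~\eqref{eq:oscillation} for all
$k\in\N$.
\end{lemma}

\begin{proof}
Fix $k$. Since $F(n)\ge S(n)$ and $G(kn)\le T(kn+1)\le T(2kn)$, we have
\[
H(n,kn)\ge n^2Z_n,\qquad\text{where}\quad Z_n=\frac{S(n)-T(2kn)}{n^2}.
\]
By~\eqref{eq:scaling}, every $Z_n$ is distributed as $\zeta-4k^2\zeta'$, where
$\zeta'$ is an independent copy of~$\zeta$. So $p=\Pp(Z_n\ge1)$ does not
depend on $n$, and $p>0$ because $\zeta$ is unbounded. By Fatou's lemma,
\[
\Pp\Big(\limsup_{n\to\infty}Z_n\ge1\Big)
\ge\Pp(Z_n\ge1\text{ for infinitely many }n)\ge p.
\]
The value of $\limsup Z_n$ is not affected by changing finitely many of the
independent increments $S(j)-S(j-1)$ and $T(j)-T(j-1)$, $j\in\N$. By
Kolmogorov's zero-one law, $\limsup Z_n\ge1$ almost surely. This gives the
first identity in~\eqref{eq:oscillation}. Exchanging $S$ and $T$ gives the
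second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The field~\eqref{eq:example} is smooth and satisfies~\eqref{eq:positive}. It
is stationary and weakly mixing by Lemma~\ref{lem:mixing}. By
Lemmas~\ref{lem:oscillation} and~\ref{lem:level}, almost surely all its
integral curves satisfy~\eqref{eq:no-direction}.
\end{proof}

\section{Strongly mixing vector field}\label{sec:strong}

The stream function of Section~\ref{sec:weak} is a sum of smoothed steps
across vertical and horizontal lines, so dependence persists along the two
axes. It disappears if the directions of the lines are spread over the
quadrant. The resulting function is a smoothed stable field of
L\'evy--Chentsov type, see \cite[Chapter~8]{ST94}.

Let $\Pi$ be a Poisson process of points
$(a,b,w)\in\R\times[0,1]\times(0,\infty)$ with intensity
$\mu=(2\pi)^{-1/2}w^{-3/2}\,da\,db\,dw$, and let
$M=\sum_{(a,b,w)\in\Pi}w\,\delta_{(a,b)}$. The restrictions of $M$ to disjoint
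sets are independent. For a set $D$ of finite area $|D|$,
\[
\E e^{-\lambda M(D)}
=\exp\Big(-|D|\int_0^\infty\frac{1-e^{-\lambda w}}{\sqrt{2\pi w^3}}\,dw\Big)
=e^{-|D|\sqrt{2\lambda}},\qquad\lambda>0,
\]
so $M(D)\overset{d}{=}|D|^2\zeta$ by~\eqref{eq:laplace}. In particular, after
discarding a null event, $M$ is finite on bounded sets and positive on
nonempty open sets. For $z=(x,y)$, define
\begin{equation}\label{eq:H-lines}
\ell_z(a,b)=a+bx-(1-b)y,\qquad
H(z)=\int\Big(\int_a^{\ell_z(a,b)}\eta(r)\,dr\Big)\,M(da,db).
\end{equation}
The inner integral lies in $[-1,1]$ and vanishes if $|a|\ge|z|_\infty+1$. So
$H$ is smooth, and
\[
H_x=\int b\,\eta(\ell_z)\,dM>0,\qquad H_y=-\int(1-b)\,\eta(\ell_z)\,dM<0.
\]

\begin{theorem}\label{th:strong}
The field $v$ defined by \eqref{eq:v} and~\eqref{eq:H-lines} is stationary and
strongly mixing. Almost surely, it satisfies~\eqref{eq:no-direction} for all
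$z\in\R^2$.
\end{theorem}

\begin{proof}
The map $\tau_z(a,b,w)=(\ell_z(a,b),b,w)$ preserves $\mu$, and replacing $\Pi$
by $\tau_z\Pi$ turns $v$ into $v(z+\cdot)$. Hence $v$ is stationary.

For mixing, we use the overlap argument of~\cite{BL19}. Let
$K=\{|a|\le N,\ w\ge1/N\}$, a set of finite $\mu$-measure. By approximation,
it is enough to consider $\{\Pi\in A\}$ and $\{\tau_z\Pi\in B\}$, where $A$
and $B$ depend only on the points in $K$. The event
$\{\tau_z(\Pi\setminus K)\in B\}$ is independent of the first of these events,
and differs from the second with probability at most
$\mu(K\cap\tau_z^{-1}K)$. It remains to see that this measure tends to $0$ as
$|z|\to\infty$. On $K\cap\tau_z^{-1}K$, we have $|bx-(1-b)y|\le2N$. This
affine function of $b$ has modulus $|z|_\infty$ at one end of $[0,1]$. So for
$|z|_\infty>2N$, the admissible values of $b$ form a set of length at most
$4N/(|z|_\infty-2N)$, and strong mixing follows.

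To check~\eqref{eq:oscillation}, fix $k$, put $\delta=1/(2k+2)$, and for
$n\ge4$ let
\[
P_n=[-n/4,0]\times[1-\delta,1],\qquad Q_n=[-2kn,2kn]\times[0,1].
\]
For $z=(n,kn)$, the inner integral in~\eqref{eq:H-lines} vanishes outside
$Q_n$. It equals $1$ on~$P_n$, where $a\le0$ and $\ell_z\ge a+n/2\ge1$. Thus
\[
n^{-2}H(n,kn)\ge n^{-2}M(P_n)-n^{-2}M(Q_n\setminus P_n).
\]
The two terms on the right are independent, and their laws do not depend on
$n$ because both areas are proportional to $n$. As in
Lemma~\ref{lem:oscillation}, $\limsup n^{-2}H(n,kn)\ge1$ with positive
probability. This upper limit is not affected by the restriction of $M$ to any
bounded set, so the probability is $1$ by Kolmogorov's zero-one law. For
$z=(kn,n)$, the inner integral vanishes outside $Q_n$ and equals $-1$ on
$[n/4,n/2]\times[0,\delta]$, and the same argument gives
$\liminf n^{-2}H(kn,n)\le-1$ almost surely. Lemma~\ref{lem:level} completes
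the proof.
\end{proof}

\section{Appendix}\label{sec:appendix}

We record the definitions and the classical facts used above. A random field
$v$ on $\R^2$ is viewed as a random continuous function, with the
$\sigma$-algebra generated by evaluations. It is \textit{stationary} if the
law of $v(z+\cdot)$ does not depend on $z$. For measurable sets $A$ and $B$ of
functions, let
\[
c_{A,B}(z)=\big|\Pp\big(v\in A,\ v(z+\cdot)\in B\big)
-\Pp(v\in A)\,\Pp(v\in B)\big|.
\]

\begin{definition}
A stationary field is weakly mixing if, for all $A$ and $B$,
\begin{equation}\label{eq:weak}
\lim_{R\to\infty}\frac1{(2R)^2}\int_{[-R,R]^2}c_{A,B}(z)\,dz=0.
\end{equation}
It is strongly mixing if $c_{A,B}(z)\to0$ as $|z|\to\infty$, for all $A$
and~$B$.
\end{definition}

Replacing $A$ and $B$ by $A'$ and $B'$ changes $c_{A,B}(z)$ by at most
$2\Pp(v\in A\triangle A')+2\Pp(v\in B\triangle B')$, uniformly in $z$. It is
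therefore enough to verify either property on an algebra that generates the
$\sigma$-algebra. The same applies to the shifts $\tau_z$ of the Poisson
process in Section~\ref{sec:strong}. This is the approximation used in
Lemma~\ref{lem:mixing} and Theorem~\ref{th:strong}.

The \textit{stable subordinator of index $1/2$} is the process
$S(x)=\inf\{t\ge0:W_t=x\}$, $x\ge0$, of passage times of a standard Brownian
motion $W$. Its paths are finite and strictly increasing, since $W$ is
continuous and unbounded above. Its increments are stationary and independent
by the strong Markov property. The reflection principle
gives~\eqref{eq:scaling} with $\zeta=W_1^{-2}$, and
\begin{equation}\label{eq:laplace}
\E e^{-\lambda S(x)}=e^{-x\sqrt{2\lambda}},\qquad\lambda>0,
\end{equation}
see \cite[Chapters II and III]{RY99}. The two-sided process is obtained by
setting $S(-x)=-\tilde S(x)$ for $x>0$, where $\tilde S$ is an independent
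copy of $S$.

\begin{thebibliography}{MMS22}

\bibitem[ADH17]{ADH17}
A.~Auffinger, M.~Damron, and J.~Hanson.
\newblock {\em 50 years of first-passage percolation}.
\newblock University Lecture Series 68, American Mathematical Society, 2017.

\bibitem[BCK14]{BCK14}
Y.~Bakhtin, E.~Cator, and K.~Khanin.
\newblock Space-time stationary solutions for the Burgers equation.
\newblock {\em J. Amer. Math. Soc.}, 27:193--238, 2014.

\bibitem[BHT18]{BHT18}
O.~Blondel, M.~R. Hil\'ario, and A.~Teixeira.
\newblock Random walks on dynamical random environments with non-uniform
mixing.
\newblock arXiv:1805.09750.

\bibitem[BL18]{BL18}
Y.~Bakhtin and L.~Li.
\newblock Weakly mixing smooth planar vector field without asymptotic
directions.
\newblock arXiv:1808.05544.

\bibitem[BL19]{BL19}
Y.~Bakhtin and L.~Li.
\newblock Strongly mixing smooth planar vector field without asymptotic
directions.
\newblock arXiv:1903.02733.

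\bibitem[CK16]{CK16}
J.~Chaika and A.~Krishnan.
\newblock Stationary coalescing walks on the lattice.
\newblock arXiv:1612.00434.

\bibitem[HM95]{HM95}
O.~H\"aggstr\"om and R.~Meester.
\newblock Asymptotic shapes for stationary first passage percolation.
\newblock {\em Ann. Probab.}, 23:1511--1522, 1995.

\bibitem[HN01]{HN01}
C.~D. Howard and C.~M. Newman.
\newblock Geodesics and spanning trees for Euclidean first-passage
percolation.
\newblock {\em Ann. Probab.}, 29:577--623, 2001.

\bibitem[MMS22]{MMS22}
R.~Marchand, I.~Marcovici, and P.~Siest.
\newblock Corner percolation with preferential directions.
\newblock arXiv:2212.04399.

\bibitem[Pet08]{Pete08}
G.~Pete.
\newblock Corner percolation on $\Z^2$ and the square root of 17.
\newblock {\em Ann. Probab.}, 36:1711--1747, 2008.

\bibitem[RT00]{RT00}
F.~Rezakhanlou and J.~E. Tarver.
\newblock Homogenization for stochastic Hamilton--Jacobi equations.
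\newblock {\em Arch. Ration. Mech. Anal.}, 151:277--309, 2000.

\bibitem[RY99]{RY99}
D.~Revuz and M.~Yor.
\newblock {\em Continuous martingales and Brownian motion}.
\newblock Springer, third edition, 1999.

\bibitem[Sou99]{Sou99}
P.~E. Souganidis.
\newblock Stochastic homogenization of Hamilton--Jacobi equations and some
applications.
\newblock {\em Asymptot. Anal.}, 20:1--11, 1999.

\bibitem[ST94]{ST94}
G.~Samorodnitsky and M.~S. Taqqu.
\newblock {\em Stable non-Gaussian random processes}.
\newblock Chapman \& Hall, 1994.

\bibitem[Zil17]{Zil17}
B.~Ziliotto.
\newblock Stochastic homogenization of nonconvex Hamilton--Jacobi equations:
a counterexample.
\newblock {\em Comm. Pure Appl. Math.}, 70:1798--1809, 2017.

\end{thebibliography}

\end{document}
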